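# Controlled K-theory with estimates independent of dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniform version of the controlled assembly isomorphism theorem. For the cubical ℓ¹ metric on a polyhedron, controlled algebraic K-theory agrees with homology once the control is below a universal constant, whatever the dimension. For the usual ℓ¹ metric on an $n$-dimensional simplicial complex the threshold has order $1/n$, and this order is best possible. Group actions and arbitrary coefficient systems are allowed. The proof replaces induction over skeleta by a single transfer.

## 1. Introduction

The controlled assembly isomorphism theorem [Quinn, 2.2.1] identifies controlled K-theory with homology in the limit as the control goes to 0. The stability theorem [Quinn, 2.3.1] says that the limit is already visible at a positive radius, which depends on the space. Other forms of the limit theorem are in [Pedersen–Weibel], [Anderson–Munkholm] and [Bartels–Farrell–Jones–Reich]. A recent form due to Bartels, Efimov and Nikolaus is described in [Mukherjee–Nikolaus] and [Harr].

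Applications need the positive radius. The strongest statement known to us is that, for simplicial complexes with the ℓ¹ metric, it depends only on the dimension: see [Bartels 1] and [Bartels–Lück–Reich, Theorem 7.2]. For $K_1$ this is the "algebraic thin h-cobordism theorem" of [Bartels 2]; see also [Reich–Varisco]. These arguments use induction and do not estimate the radius. Where similar inductions have been made quantitative, each step costs a constant factor and the result is exponential. This happens in L-theory [Pedersen–Yamasaki] and in topological K-theory [Wang–Xie–Yu–Zhu].

Here we remove the bound on dimension from the isomorphism theorem, in all degrees, and determine the order of the radius. It is $1/n$ for the simplicial metric, and it is independent of $n$ for the cubical metric.

The method is to treat all coordinates at once. We tensor with a complex whose differential squares to zero only modulo terms that lower a weight. This complex was suggested by the curved Floer complexes of product tori [Cho–Oh], and it plays the part of the almost flat bundles of [Connes–Gromov–Moscovici]. Weights are removed by the index map familiar from Tate modules [Drinfeld]. Transfers by homotopy finite complexes, and categories of families, come from [Bartels–Lück–Reich]. The zigzag argument for homotopy invariance is standard; compare [Quinn, 5.4].

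We work over polyhedra rather than general ANRs, and with additive categories rather than Quinn's simplicial sets. The universal constants come from a compactness argument and are not computed.

The results are stated in Section 2. Section 3 prepares the algebra, and Section 4 proves the squeezing theorem, which is the main step. Section 5 identifies the groups with homology, Section 6 passes to finite radius, and Section 7 gives the examples showing sharpness.

## 2. Results

### 2.1 Controlled categories

**2.1.1 Complexes.** Let a discrete group $G$ act simplicially on a finite dimensional simplicial complex with vertex set $V$. We assume each vertex $v$ lies in only finitely many $G_v$-orbits of simplices. For nonnegative $x\in\ell^1(V)$ put
$$\sigma_r(x)=\{v: x_v>r\}.$$
There are two realizations $X$ of the complex, both consisting of points for which $\sigma_0(x)$ is a simplex:

1. the *simplicial* realization, given by $\sum_v x_v=1$, for which we put $\kappa(X)=\dim X+1$;
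2. the *cubical* realization, given by $\max_v x_v=1$, for which we put $\kappa(X)=1$.

The second is the standard subdivision of the complex into unit cubes. Both carry the ℓ¹ metric $\|x-x'\|$.

**2.1.2 Coefficients.** A *coefficient system* consists of a small additive category $\mathcal A_\sigma$ for each simplex, including the empty one. It has restriction functors $\mathcal A_\sigma\to\mathcal A_\tau$ for $\tau\subset\sigma$ and functors $g:\mathcal A_\sigma\to\mathcal A_{g\sigma}$ for $g\in G$, all strictly compatible. We call $(G,X,\mathcal A)$ a *control datum*.

The constant system of finitely generated free $R$-modules gives the setting of [Bartels 2]. For Quinn's setting take $G=1$ and a map $p:E\to X$. Let $\mathcal A_\sigma$ be the additive hull of the $R$-linearized fundamental groupoid of the inverse image of the open star of $\sigma$. A path of radius at most $r$ starting over $x$ stays over the open star of $\sigma_r(x)$, so his geometric morphisms give morphisms in the following sense.

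**2.1.3 Modules.** A *module* is a free $G$-set $S$, the basis, with equivariantly chosen positions $x_s\in X$ and objects $a_s\in\mathcal A_{\sigma_0(x_s)}$. It is *finite* if, for each vertex $v$, the set $\{s: v\in\sigma_0(x_s)\}$ has finitely many $G_v$-orbits.

An *$r$-morphism* is a $G$-invariant matrix with an entry
$$\phi_{s's}\in\mathcal A_{\sigma_r(x_s)}(a_s,a_{s'})$$
for each pair with $\|x_s-x_{s'}\|\le r$, and with finitely many nonzero entries in each column. The objects are understood to be restricted to the indicated face. Further restriction *relaxes* an $r$-morphism to any larger radius. If $\|x-x'\|\le r$ then $\sigma_{r+r'}(x)\subset\sigma_{r'}(x')$. So the entries make sense, and radii add under composition.

**2.1.4 Families.** Let $I$ be a set with a filter; the basic case is $\mathbb N$ with the cofinite filter. "Almost all" and limits refer to the filter. We write $\prod'$ for the reduced product, the colimit of the products over members of the filter.

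Suppose given control data $(G_i,X_i,\mathcal A_i)$ and a *scale* $\epsilon:I\to(0,\infty)$. The additive category $\mathcal C(X,\epsilon)$ has as objects the families of finite modules, and
$$\operatorname{Hom}(M,M')=\operatorname*{colim}_{C\to\infty}\ {\prod_i}'\ \{C\epsilon_i\text{-morphisms } M_i\to M'_i\}.$$
Throughout, $K$ is nonconnective K-theory.

**2.1.5 Homology.** Let $n=\dim X$ and $\emptyset\ne T\subset\{0,\dots,n\}$. A *flag of type $T$* is a chain of simplices $(\tau_k)_{k\in T}$ with $\dim\tau_k=k$.

Define a category $\mathcal B_T$ as follows. An object is a free $G$-set mapping equivariantly to the flags of type $T$, with finitely many orbits over each orbit of flags. It carries, equivariantly, an object of $\mathcal A_{\tau_{\max T}}$ at each point. Morphisms are invariant column-finite matrices with no entries between different flags. Thus $\mathcal B_T$ is the product, over orbits of flags, of the twisted group categories of the stabilizers.

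Passing to subflags gives functors $\mathcal B_T\to\mathcal B_{T'}$ for $T'\subset T$. Put
$$H_m(X;\mathcal A)=\pi_m\operatorname*{hocolim}_T K(\mathcal B_T).$$
This is locally finite homology computed on the barycentric subdivision. In the examples of 2.1.2 it is the homology of [Quinn, 6.8.1] and, when $X/G$ is finite, that of [Davis–Lück]. If $X/G$ is finite, restriction to the empty simplex gives the *assembly map* $H_m(X;\mathcal A)\to K_m(\mathcal A_\emptyset[G])$. The same restriction on modules over $X$ is called *forgetting control*.

### 2.2 Controlled assembly

**2.2.1 Uniform controlled assembly isomorphism theorem.** *Suppose $\kappa(X_i)\epsilon_i\to0$. Then for every $m\in\mathbb Z$ there is an isomorphism*
$$ {\prod_i}'\, H_m(X_i;\mathcal A_i)\ \xrightarrow{\ \cong\ }\ K_m\,\mathcal C(X,\epsilon).$$
*It commutes with relaxation of the scale. If all $X_i/G_i$ are finite, its composite with forgetting control is the reduced product of the assembly maps.*

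**2.2.2 Notes.**

1. A constant family gives the limit theorem for a polyhedron. Families of bounded dimension correspond to the results cited in the introduction.
2. For cubical realizations the hypothesis is only $\epsilon_i\to0$. The dimensions may grow at any rate.
3. For simplicial realizations the hypothesis is $(\dim X_i+1)\epsilon_i\to0$. By 2.4.1 this cannot be weakened to boundedness.

### 2.3 Stability

An *$r$-automorphism* is an $r$-morphism of a finite module that has an inverse $r$-morphism, the inverse relations holding at radius $2r$. Let $K_1(X,r)$ be the abelian group generated by these, with the following relations:

- renaming the basis does not change the class;
- $[\alpha\oplus\beta]=[\alpha]+[\beta]$;
- $[\xi]=[\alpha]+[\beta]$ if $\xi=\alpha\beta$ at radius $2r$.

**2.3.1 Theorem.** *There are universal constants $c>0$ and $C\ge1$ such that, for every control datum and every $\epsilon\le c/\kappa(X)$,*
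$$\operatorname{image}\big(K_1(X,\epsilon)\to K_1(X,C\epsilon)\big)\ \cong\ H_1(X;\mathcal A).$$
*These isomorphisms commute with relaxation. If $X/G$ is finite they carry forgetting control to the assembly map.*

In particular the algebraic thin h-cobordism theorem holds in dimension $N$ with $\epsilon_N=c/(N+1)$. The cubical case gives a linear estimate for covers.

**2.3.2 Corollary.** *Let $G$ act isometrically on a metric space $W$. Let $\mathcal U$ be an invariant open cover of multiplicity at most $n+1$, such that every ball of radius $L$ lies in a member. Let $\alpha$ be an automorphism of a finitely generated free $R[G]$-module whose $R$-basis is placed equivariantly in $W$. If $\alpha^{\pm1}$ have radius at most $cL/(2n+2)$, then $[\alpha]\in K_1(R[G])$ is in the image of the assembly map of the nerve of $\mathcal U$.*

### 2.4 Sharpness

**2.4.1 Theorem.** *For each $n\ge8$ there is a finite $n$-dimensional complex with the following property, for the trivial group and constant coefficients in a commutative ring. Over the simplicial realization $X$ there is a $(4/n)$-automorphism that is not equal in $K_1(X,1/2)$ to any automorphism of radius $c/(n+1)$.*

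With a group action there is a simpler example, given in 7.2. It also shows that the linear dependence in 2.3.2 is optimal, and that in the cubical case ℓ¹ cannot be replaced by $\ell^p$ for any $p>1$. Neither example has a regular coefficient ring. We do not know whether the simplicial threshold can be made independent of $n$ for regular rings.

## 3. Weighted modules and periodic complexes

In Sections 3–6 we multiply coordinates and radii by $\kappa(X)$. Then every point has a coordinate at least 1, and $\|x\|\le n+1$, where $n=\dim X$. The index $i$ is usually suppressed. A function on $I$ is *null* if it tends to 0. We fix a null scale $\epsilon$.

The K-theory of an additive category $\mathcal B$ is that of the stable ∞-category $D^b(\mathcal B)$ of bounded complexes. We use the following facts.

- K-theory is additive, is invariant under idempotent completion, commutes with filtered colimits, and takes Verdier sequences to fiber sequences [Schlichting], [Blumberg–Gepner–Tabuada].
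- It takes Karoubi filtrations to fiber sequences [Cárdenas–Pedersen].
- It commutes with products of additive categories [Carlsson], [Kasprowski–Winges].

### 3.1 Maps and homotopies

A *space over $X$* is a family of $G$-sets $Y$ with invariant metrics and equivariant maps $p:Y\to X$ that do not increase distance. For a scale $\gamma$ define $\mathcal C(Y,\gamma)$ as before. Positions and distances are taken in $Y$, while coefficients and finiteness are determined through $p$.

An equivariant map $F:(Y,\gamma)\to(Y',\gamma')$ is *controlled* if $\sigma_0(p'Fy)\subset\sigma_0(py)$, and if for each $C$ there is $C'$ such that, for almost all $i$,
$$d(y,y')\le C\gamma\ \Rightarrow\ d(Fy,Fy')\le C'\gamma',\qquad \sigma_{C'\gamma'}(p'Fy)\subset\sigma_{C\gamma}(py).$$
Moving positions and restricting coefficients then gives a functor $\mathcal C(Y,\gamma)\to\mathcal C(Y',\gamma')$.

**3.1.1 Lemma.** *Let $F^t$, $0\le t\le1$, be controlled uniformly in $t$. Suppose that for each $i$ the paths $t\mapsto F^t(y)$ have a common Lipschitz constant. Then $F^0$ and $F^1$ induce the same map on K-groups.*

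*Proof.* Choose $N=N_i$ so that $F^{k/N}$ and $F^{(k+1)/N}$ are within $\gamma'$ of each other. Form $P=\bigoplus_{0<k<N}F^{k/N}$ index by index. This is a functor because the estimates are uniform. Identity matrices from each summand to the next give a natural isomorphism $F^0\oplus P\cong P\oplus F^1$. Now cancel $P_*$. ∎

### 3.2 Weights

A *weighted module* is a module, not necessarily finite, with an invariant function $\omega:S\to\mathbb R$. We bound the cardinality of bases by a sufficiently large cardinal. An entry from $s$ to $s'$ raises weight by $\omega_{s'}-\omega_s$.

A morphism of families, as in 2.1.4, is *admissible* if it has a representative whose nonzero entries raise weight by at most a null function. It is *negligible* if it has a representative whose nonzero entries all lower weight by at least a positive constant independent of $i$. The negligible morphisms form an ideal in the admissible ones.

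Let $\mathcal Q^\infty(Y,\gamma)$ be the quotient category, and let $\mathcal Q(Y,\gamma)$ be its full subcategory of finite modules. Assigning weight 0 gives $\iota:\mathcal C\to\mathcal Q$.

**3.2.1 Lemma.** *There is a homomorphism $\rho:K_m\mathcal Q(Y,\gamma)\to K_m\mathcal C(Y,\gamma)$, natural for controlled maps, with $\rho\iota_*=1$.*

*Proof.* Let $\mathcal Q^+\subset\mathcal Q^\infty$ consist of the objects with nonnegative weights for which, at each index, every part of bounded weight is finite. Let $\mathcal Q^0\subset\mathcal Q^+$ consist of those with weights bounded by a null function. Between objects of $\mathcal Q^0$ every morphism is admissible and only 0 is negligible. So forgetting weights gives $\mathcal Q^0\simeq\mathcal C$.

For $P\in\mathcal Q^+$ and null $\lambda$, let $P_{\le\lambda}$ be the summand of weight at most $\lambda$. These summands form a directed system in $\mathcal Q^0$, and every map from $\mathcal Q^0$ to $P$ factors through one of them. Hence the ind-object $(P/P_{\le\lambda})_\lambda$ is right orthogonal to $\mathcal Q^0$. The mapping spectrum from $P'\in\mathcal Q^+$ to $P$ in $D^b(\mathcal Q^+)/D^b(\mathcal Q^0)$ is therefore the discrete group $\operatorname{colim}_\lambda\operatorname{Hom}(P',P/P_{\le\lambda})$.

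This is the morphism group in the additive quotient $\mathcal Q^+/\mathcal Q^0$. So the Verdier quotient is $D^b(\mathcal Q^+/\mathcal Q^0)$, and there is a boundary map
$$\partial:K_{m+1}(\mathcal Q^+/\mathcal Q^0)\to K_m\mathcal C.$$

For $M\in\mathcal Q$ let $\widehat M$ have basis $S\times\mathbb Z$. The element $(s,k)$ has the position and coefficient of $s$, and weight $\omega_s+k\epsilon$. Morphisms of $\mathcal Q$ act diagonally, and the shift $u$ in $k$ is a natural admissible automorphism. Let $e$ be the projection to nonnegative weights, and put
$$\Theta(M)=e\widehat M\in\mathcal Q^+,\qquad \Theta(\phi)=e\phi e$$
for morphisms $\phi$ of the Laurent category $\mathcal Q[u^{\pm1}]$. This preserves negligibility.

The error $\Theta(\psi\phi)-\Theta(\psi)\Theta(\phi)=e\psi(1-e)\phi e$ factors through a summand with weights in $[-\lambda,0)$, for some null $\lambda$, because $\psi$ is admissible. That summand is finite, and resetting its weights to 0 is an admissible isomorphism to an object of $\mathcal Q^0$. So $\Theta$ is a functor $\mathcal Q[u^{\pm1}]\to\mathcal Q^+/\mathcal Q^0$. With $\{u\}\in K_1(\mathbb Z[u^{\pm1}])$, define
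$$\rho(a)=\pm\,\partial\,\Theta_*(a\cdot\{u\}).$$
Every step is natural.

On $\mathcal C[u]$ the functor $\Theta\iota$ lifts to $\mathcal Q^+$, where $u$ is a split injection with cokernel $\iota M$. So the localization sequence of $\mathcal C[u]\to\mathcal C[u^{\pm1}]$ maps to that of $\mathcal Q^+\to\mathcal Q^+/\mathcal Q^0$. In the first sequence the boundary of $a\cdot\{u\}$ is, up to a sign depending only on $m$, the image of $a$ under $M\mapsto\operatorname{cone}(u)$. This is the Bass–Heller–Swan boundary formula [Weibel, Chapter V]. With the corresponding choice of sign, $\rho\iota_*=1$. ∎

### 3.3 Periodic complexes

Our complexes will have no uniform bound on their length, so we grade them modulo 2. For an additive category $\mathcal B$, let $\mathcal W(\mathcal B)$ be the category of $\mathbb Z/2$-graded complexes in its idempotent completion, with the degreewise split exact sequences. This is a Frobenius category, and its projective objects $\mathcal W^c$ are the contractible complexes. Put
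$$\mathcal P(\mathcal B)=D^b(\mathcal W)/D^b(\mathcal W^c).$$
By [Keller–Vossieck], the homotopy category of this quotient is the stable category of $\mathcal W$, that is, complexes modulo chain homotopy. In particular a full inclusion $\mathcal B\subset\mathcal B'$ induces a fully faithful functor $\mathcal P(\mathcal B)\to\mathcal P(\mathcal B')$.

**3.3.1 Lemma.** *The inclusion in even degree, $K(\mathcal B)\to K(\mathcal P(\mathcal B))$, has a natural retraction $\chi$.*

*Proof.* The exact functors $P\mapsto P_0$ and $P\mapsto P_1$ give a difference map $K(\mathcal W)\to K(\mathcal B)$. For contractible $P$ the cycles $Z_0,Z_1$ are summands, and there are functorial short exact sequences
$$Z_0\to P_0\to Z_1,\qquad Z_1\to P_1\to Z_0.$$
Additivity gives a nullhomotopy of the difference map on $K(\mathcal W^c)$, natural in $\mathcal B$. So the map extends to the cofiber $K(\mathcal P(\mathcal B))$. On $K(\mathcal B)$ it is the identity. ∎

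### 3.4 Transfers

Let $Y'\subset Y$ be an invariant subspace, and let $\Phi:\mathcal C'\to\mathcal W(\mathcal Q^\infty(Y,\gamma))$ be an additive functor. Suppose every value of $\Phi$ is chain homotopy equivalent to a complex of finite modules over $Y'$. By full faithfulness, the induced functor on $D^b(\mathcal C')$ lands in $\mathcal P(\mathcal Q(Y',\gamma))$. Composing with $\rho\chi$ gives
$$[\Phi]:K_m\mathcal C'\to K_m\mathcal C(Y',\gamma).$$

This map depends only on the isomorphism class of $\Phi$. It is additive in $\Phi$, and is zero if all values are contractible. It is natural in $\mathcal C'$ and for controlled maps of pairs $(Y,Y')$. Finally, $[\iota]=1$.

## 4. Squeezing

**4.1 Theorem.** *If $\epsilon$ is null and $\eta\le\epsilon$, then relaxation $K_m\mathcal C(X,\eta)\to K_m\mathcal C(X,\epsilon)$ is an isomorphism for all $m$.*

We construct a transfer that attaches integer labels to basis elements. The labels record positions on a fine grid and change by only a bounded amount under morphisms. Moving each basis element to the position given by its label will invert relaxation. Put $\mu=\eta/(n+1)$.

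### 4.2 One coordinate

Let $B$ be the free abelian group on $b_0,b_1,\dots$, graded by parity. Put $\partial b_j=b_{j-1}$ and $\partial b_0=0$. For $f\ge0$ and integers $k\ge0$ define
$$\theta_k(f)=\min\{\tfrac14,\max\{0,\,f-\tfrac14-k\mu\}\},$$
and give $b_j$ the weight $\omega_j(f)$, where
$$\omega_{2k}(f)=\tfrac k4,\qquad \omega_{2k+1}(f)=\tfrac{k+1}4-\theta_k(f).$$
Each $\omega_j$ is 1-Lipschitz in $f$, and $\omega_0=0$.

The map $\partial$ lowers weight by $\frac14-\theta_k$ on $b_{2k+1}$ and by $\theta_k$ on $b_{2k+2}$. Since $\theta_k\ge\theta_{k+1}$, it follows that
$$\partial\text{ never raises weight, and }\partial^2\text{ lowers it by at least }\tfrac14.\tag{1}$$

Let $k_0$ be the number of $k$ with $\theta_k=\frac14$, and $k_1$ the number with $\theta_k>0$. Partition the indices $j$ into blocks:

- the *dead* blocks $\{2k,2k+1\}$ for $k<k_0$;
- the *live* block $\{2k_0,\dots,2k_1\}$;
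- the *dead* blocks $\{2k+1,2k+2\}$ for $k\ge k_1$.

The formulas above show that
$$\partial\text{ preserves weight inside a dead block, and lowers it by }\tfrac14\text{ between blocks.}\tag{2}$$
Also $k_1=0$ when $f\le\frac14$, and $k_0\mu>f-\frac12$ always. So for $j$ in the live block,
$$f\le\tfrac14\ \Rightarrow\ j=0,\qquad f\ge1\ \Rightarrow\ j>1/\mu.\tag{3}$$

### 4.3 All coordinates

Let $J$ be the set of finitely supported functions $j:V\to\{0,1,2,\dots\}$. Let $\mathbf B$ be the graded tensor product of copies of $B$ indexed by $V$, with almost all factors equal to $b_0$. Its basis is indexed, up to sign, by $J$.

The operators $\partial_v$ on different factors anticommute. So $d=\sum_v\partial_v$ is column-finite and
$$d^2=\sum_v\partial_v^2.$$
The group $G$ acts on $\mathbf B$ by signed permutations commuting with $d$. Put $\omega(x,j)=\sum_v\omega_{j_v}(x_v)$. Then
$$|\omega(x,j)-\omega(x',j)|\le\|x-x'\|.\tag{4}$$
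Neither (4) nor the weight lost under $d^2$ depends on the number of coordinates. This is why the dimension does not enter.

For $\gamma\in\{\eta,\epsilon\}$ let $Z_\gamma=X\times J$, with metric $\|x-x'\|+\gamma\|j-j'\|$ and projection $q$ to $X$. Say that $j$ is *live for $x$* if every $j_v$ is in the live block of $x_v$. By (3) there are finitely many such $j$ for each $x$. Let $Z'_\gamma\subset Z_\gamma$ be the set of pairs $(x,j)$ with $j$ live for $x$.

For $0\le t\le1$ and $M\in\mathcal C(X,\gamma)$ define
$$\Phi^t(M)=(M\otimes\mathbf B,\ 1\otimes d),\qquad \Phi^t(\phi)=\phi\otimes1.$$
The basis element $(s,j)$ has position $(x_s,j)$, coefficient $a_s$ and weight $\omega(tx_s,j)$. Since $G$ acts freely on $S$, we can change signs of basis elements so that the diagonal action permutes them without signs.

**4.3.1 Lemma.** *$\Phi^t$ is an additive functor $\mathcal C(X,\gamma)\to\mathcal W(\mathcal Q^\infty(Z_\gamma,\gamma))$. The complex $\Phi^t(M)$ is the direct sum of a contractible complex and the finite complex spanned by the $(s,j)$ with $j$ live for $tx_s$. All estimates are uniform in $t$.*

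*Proof.* The differential has radius $\gamma$. By (1) it is admissible and its square is negligible. By (4), $\phi\otimes1$ raises weight by at most the radius of $\phi$, which is null. It commutes with the differential exactly. This proves the first statement.

By (2), deleting the entries of $d$ that join different blocks does not change it in $\mathcal Q^\infty$. After this deletion the complex is a direct sum, indexed by an element $s$ and a block for each $v$. For each $s$, exactly one summand has only live blocks.

For every other summand choose a vertex $v$ whose block is dead. The choice can be made equivariantly, because the action on $S$ is free. Let $h$ be the inverse of the differential in that two-element block, with the Koszul sign. It anticommutes with the differentials in the other coordinates, so $dh+hd=1$. It has radius $\gamma$ and preserves weight. Together these maps contract the sum of all the summands having a dead block. ∎

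By 3.4 we obtain
$$\operatorname{tr}_\gamma=[\Phi^1]:K_m\mathcal C(X,\gamma)\to K_m\mathcal C(Z'_\gamma,\gamma).$$
The same formulas are used at both scales, so these maps commute with relaxation from $\eta$ to $\epsilon$.

**4.3.2 Lemma.** *$q_*\operatorname{tr}_\gamma=1$.*

*Proof.* We have $q_*\operatorname{tr}_\gamma=[q\Phi^1]$. Choose $N\ge(n+1)/\epsilon$, and form $P=\bigoplus_{0<k<N}q\Phi^{k/N}$ index by index. The estimates in 4.3.1 are uniform, so $[P]$ is defined.

The identity matrix from $q\Phi^{k/N}(M)$ to $q\Phi^{(k+1)/N}(M)$ is a natural chain map. By (4) it changes weights by at most $(n+1)/N\le\epsilon$. Hence $q\Phi^0\oplus P\cong P\oplus q\Phi^1$, and $[q\Phi^1]=[q\Phi^0]$.

For $t=0$ the blocks do not depend on $s$. The only live label is $j=0$, and it has weight 0. So $q\Phi^0$ is the direct sum of $\iota$ and a functor with contractible values, and $[q\Phi^0]=1$. ∎

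### 4.4 Proof of Theorem 4.1

For $(x,j)\in Z'_\gamma$ define a point $w(j)$ by
$$w(j)_v=\min\{1,\mu j_v\}\quad\text{(cubical case)},\qquad w(j)=\frac{(n+1)\,j}{\|j\|}\quad\text{(simplicial case)}.$$
Since $x$ has a coordinate at least 1, (3) gives $\|j\|>1/\mu$. In both cases it follows that
$$\|w(j)-w(j')\|\le2(n+1)\mu\|j-j'\|=2\eta\|j-j'\|.\tag{5}$$
Also by (3), $w(j)$ is supported in $\sigma_{1/4}(x)$, and in the cubical case $x_v=1$ implies $w(j)_v=1$. So the segment
$$F^t(x,j)=(1-t)x+t\,w(j)$$
lies in $X$, and $\sigma_r(F^t(x,j))\subset\sigma_r(x)$ for $0\le r\le\frac14$.

Together with (5), this shows that the $F^t$ are uniformly controlled maps $(Z'_\gamma,\gamma)\to(X,\gamma)$. By 3.1.1 and 4.3.2,
$$w_*\operatorname{tr}_\gamma=q_*\operatorname{tr}_\gamma=1\quad\text{on }K_m\mathcal C(X,\gamma),\qquad\gamma=\eta,\epsilon.\tag{6}$$

Now $w$ is also controlled as a map $(Z'_\epsilon,\epsilon)\to(X,\eta)$. Indeed, distance at most $C\epsilon$ forces $\|j-j'\|\le C$, so (5) applies. The support of $w(j)$ lies in $\sigma_{1/4}(x)$, which lies in $\sigma_{C\epsilon}(x)$ for almost all $i$. We therefore get
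$$w_*\operatorname{tr}_\epsilon:K_m\mathcal C(X,\epsilon)\to K_m\mathcal C(X,\eta).$$
Its two composites with relaxation are the two maps in (6). So it is inverse to relaxation. ∎

## 5. Homology

It remains to compute the groups at a very small scale. We do this first for one complex by the usual excision argument. The constants in that argument depend on the dimension, but Theorem 4.1 makes this harmless.

### 5.1 One complex

Let $D$ be $\mathbb N$ or $\mathbb N^2$, with the filter generated by the sets on which all coordinates are large. Regard one control datum as a constant family on $D$. Let $\mathcal C_D(X)$ be the colimit of $\mathcal C(X,\eta)$ over all null scales $\eta$.

**5.1.1 Proposition.** *$K_m\mathcal C_D(X)\cong\prod'_DH_m(X;\mathcal A)$. This isomorphism commutes with pullback along the two projections $\mathbb N^2\to\mathbb N$. When $X/G$ is finite it carries forgetting control to assembly.*

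*Proof.* List the coordinates of $x$ as $x_{(0)}\ge x_{(1)}\ge\cdots$, padding with zeros. Put $\operatorname{gap}_k(x)=x_{(k)}-x_{(k+1)}$ for $0\le k\le n$. These functions are invariant and Lipschitz, and their sum is at least 1.

Let $\mathcal Y_k$ be the collection of invariant subsets on which $\operatorname{gap}_k$ is bounded away from 0. It is closed under subsets and finite unions, and contains a uniform neighborhood of each of its members. For any collection $\mathcal Y$ with these properties, let $\mathcal C(\mathcal Y)$ be the full subcategory of families lying over one member.

Splitting bases shows that an inclusion of such collections gives a Karoubi filtration. It also shows that
$$\mathcal C(\mathcal Y)/\mathcal C(\mathcal Y\cap\mathcal Y')\simeq\mathcal C(\mathcal Y\vee\mathcal Y')/\mathcal C(\mathcal Y'),$$
where $\vee$ is formed by taking unions of members. So K-theory takes these squares to pushouts. Since $X\in\mathcal Y_0\vee\dots\vee\mathcal Y_n$, induction on the number of collections gives
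$$\operatorname*{hocolim}_TK\mathcal C(\mathcal Y_T)\simeq K\mathcal C_D(X),\qquad\mathcal Y_T=\bigcap_{k\in T}\mathcal Y_k.$$

Fix $0<\beta\le1/(n+1)$. Let $X_{T,\beta}$ be the set where $\operatorname{gap}_k\ge\beta$ for all $k\in T$. For a point $x$ of this set and $k\in T$, the $k+1$ largest coordinates determine a simplex. These simplices form a flag $F(x)$ of type $T$. Points at distance less than $\beta$ have the same flag, and the flag lies in $\sigma_r(x)$ for $r<\beta$. Replacing positions by flags therefore gives functors
$$\mathcal C(\mathcal Y_T)\to{\prod_D}'\,\mathcal B_T,$$
natural in $T$.

For a flag $F=(\tau_k)$ let $b(F)$ be the point of $X$ on the ray through $\sum_{k\in T}1_{\tau_k}$. It lies in $X_{T,\beta}$, and placing basis elements at these points gives a right inverse to the functor above.

The segment from $x$ to $b(F(x))$ stays in $X_{T,\beta}$. In the cubical case this uses that a largest coordinate of $x$ belongs to the smallest simplex of its flag. Along the segment, $\sigma_r$ stays inside $\sigma_r(x)$ for $r<\beta$. So 3.1.1 applies, and the right inverse is a two-sided inverse on K-groups.

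K-theory commutes with reduced products, and these commute with the finite homotopy colimit over $T$. This gives the isomorphism. All the functors used commute with pullback and with restriction to $\mathcal A_\emptyset$. ∎

### 5.2 Proof of Theorem 2.2.1

For $\nu=1,2$ put $I_\nu=I\times\mathbb N^\nu$. Give it the filter generated by the sets
$$A_\nu=\{(i,k_1,\dots,k_\nu): i\in A,\ \text{all }k_l\ge k(i)\},$$
where $A$ is in the filter of $I$ and $k:I\to\mathbb N$ is arbitrary. Pull back the data and $\epsilon$ to $I_\nu$, and call the resulting category $\mathcal C_\nu$.

Consider the scales $\eta\le\epsilon$ on $I_\nu$ for which $\eta(i,\cdot)$ is null on $D=\mathbb N^\nu$ for each $i$. The colimit of their categories is $\prod'_i\mathcal C_D(X_i)$. By Theorem 4.1, each of them has the same K-groups as $\mathcal C_\nu$. So 5.1.1 gives
$$K_m\mathcal C_\nu\cong{\prod_{I_\nu}}'H_m(X_i;\mathcal A_i),\tag{7}$$
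compatibly with the two projections $I_2\to I_1$.

We claim that
$$K_m\mathcal C(X,\epsilon)\to K_m\mathcal C_1\rightrightarrows K_m\mathcal C_2$$
is an equalizer. The diagram of categories is the filtered colimit of the diagrams indexed by $A$, $A_1$ and $A_2=A_1\times_AA_1$, each with the trivial filter. Since $A_1\to A$ has a section, each of these is a split equalizer. Any functor preserves split equalizers, and filtered colimits of abelian groups are exact. This proves the claim.

The same argument shows that the equalizer of the right sides of (7) is $\prod'_IH_m(X_i;\mathcal A_i)$. This gives the isomorphism. Its compatibility with relaxation and with forgetting control follows from that of (7). ∎

## 6. Finite radius

We use the presentation of $K_1$ of an additive category by automorphisms, with relations for direct sum and composition [Weibel, IV.4]. Note also that every element of $K_1(X,r)$ is represented by a single $r$-automorphism.

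**6.1 Lemma.** *A family of automorphisms $\alpha_i$ is trivial in $K_1\mathcal C(X,\epsilon)$ if and only if, for some $C$, it is trivial in $K_1(X_i,C\epsilon_i)$ for almost all $i$.*

*Proof.* Triviality in $K_1\mathcal C(X,\epsilon)$ uses finitely many relations, and these hold at a common radius $C\epsilon$.

Conversely, write $[\alpha_i]$ as a signed sum of relations. Move all negative terms to the other side and take direct sums. We obtain $C\epsilon_i$-automorphisms for which
$$\alpha_i\oplus\beta_i\oplus\beta_i'\oplus\xi_i\xi_i'\oplus\zeta_i\quad\text{and}\quad\beta_i\beta_i'\oplus\xi_i\oplus\xi_i'\oplus\zeta_i$$
differ by a renaming of bases. This is a single isomorphism of families, and it shows that $[\alpha]=0$. ∎

### 6.2 Proof of Theorem 2.3.1

We claim there are universal $c_0$ and $C$ such that, whenever $\delta\le\epsilon\le c_0$:

1. every $\epsilon$-automorphism is equal in $K_1(X,C\epsilon)$ to a $\delta$-automorphism;
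2. a $\delta$-automorphism that is trivial in $K_1(X,\epsilon)$ is trivial in $K_1(X,C\delta)$.

If (1) fails, choose for each $i\in\mathbb N$ a counterexample with $c_0=1/i$ and $C=i$. Lemma 6.1 and surjectivity in Theorem 4.1, with $\eta_i=\delta_i/i$, give a contradiction for large $i$. If (2) fails, argue in the same way using injectivity and $\eta_i=\delta_i$.

Put $c=c_0/C$. By (1) and (2), relaxation identifies the images of $K_1(X,\epsilon)\to K_1(X,C\epsilon)$ for all $\epsilon\le c$. Call this group $\bar K$.

Lemma 6.1 gives $K_1\mathcal C_D(X)\cong\prod'_D\bar K$ for $D=\mathbb N$ and $D=\mathbb N^2$. Compare this with 5.1.1 and take equalizers of the two pullbacks. The result is $\bar K\cong H_1(X;\mathcal A)$, with the stated compatibilities. ∎

### 6.3 Proof of Corollary 2.3.2

Define $f(z)_U=\min\{1,\,d(z,W-U)/L\}$ for $U\in\mathcal U$. This is an equivariant map to the cubical realization of the nerve, with Lipschitz constant at most $(2n+2)/L$. So $\alpha$ becomes a $c$-automorphism. It lies over a subcomplex with finite quotient, and Theorem 2.3.1 applies to that subcomplex. ∎

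## 7. Examples

We return to the unscaled metrics of 2.1.1.

### 7.1 Proof of Theorem 2.4.1

The idea is that the top class of an $n$-torus can be represented using one lattice step at a time. It can then be pushed off a point with little distortion.

**7.1.1 The automorphism.** Let $R$ be the ring of continuous complex functions on $S^{n-1}$. Let $s_1,\dots,s_n$ be the coordinates, and put $s_k^\pm=\max\{\pm s_k,0\}$. In $R[\mathbb Z^n]=R[t_1^{\pm1},\dots,t_n^{\pm1}]$ set
$$z_k=s_k^+t_k+s_k^-,\qquad \bar z_k=s_k^+t_k^{-1}+s_k^-.$$
Then $\sum_k z_k\bar z_k=1$.

On the exterior algebra of $\mathbb C^n$, the operator $\sum_k(z_k\,e_k\wedge{}+\bar z_k\,\iota_{e_k})$ has square 1. Choose bases and let $\alpha$ be its component from even to odd degrees. Both $\alpha$ and $\alpha^{-1}$ involve only the group elements $1$ and $t_k^{\pm1}$.

For a lattice $\Lambda$ of rank $n$, with dual torus $\widehat\Lambda$, define
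$$\deg:K_1(R[\Lambda])\to K^1(S^{n-1}\times\widehat\Lambda)\to\mathbb Q$$
by integrating the Chern character.

The class of $\alpha$ is the pullback of the generator of $K^1(S^{2n-1})$ [Atiyah–Bott–Shapiro] along $z:S^{n-1}\times T^n\to S^{2n-1}$. A point with no coordinate in $[0,\infty)$ has exactly one preimage, and $z$ is a local homeomorphism there. So $\deg\alpha=\pm1$.

Restriction of scalars to a sublattice of finite index corresponds to direct image under a finite covering. It therefore preserves $\deg$, up to the choice of orientation.

**7.1.2 The complex.** Let $O\subset\mathbb R^n$ be the unit ℓ¹ ball and let $\Lambda=(4\mathbb Z)^n$. Let $X$ be a PL triangulation of $(\mathbb R^n/\Lambda)-\operatorname{int}O$ that extends the standard triangulation of $\partial O$. Let $\widetilde X$ be its $\Lambda$-cover. On $\partial O$ the simplicial metric agrees with the ℓ¹ metric of $\mathbb R^n$. Let $\pi:\mathbb R^n-\Lambda\to\widetilde X$ be the retraction that is radial on each translate of $O$.

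Take a small $\delta$ with $4/\delta$ an integer, and put $\Gamma=\delta(\mathbb Z+\frac12)^n$. Every point of $\Gamma$ has ℓ¹ distance at least $n\delta/2$ from $\Lambda$. So if two neighbors $y,y'\in\Gamma$ lie in one translate of $O$, then
$$\|\pi y-\pi y'\|\le\frac{2\delta}{n\delta/2}=\frac4n.$$
All other pairs of neighbors lie outside $\Lambda+\frac12O$. There $\pi$ is Lipschitz at small distances, with a constant independent of $\delta$. So the same bound holds for them once $\delta$ is small enough.

Identify $\mathbb Z^n$ with $\Gamma$ and place the basis in $\widetilde X$ using $\pi$. Then $\alpha$ becomes a $\Lambda$-equivariant $(4/n)$-automorphism over $\widetilde X$. Its class in $K_1(R[\Lambda])$ has $\deg=\pm1$.

**7.1.3 The obstruction.** The complex $X$ is homotopy equivalent, over the torus, to the union of the coordinate subtori of dimension $n-1$. By the stable splitting of the torus, $H_1(X;K(R))$ is generated by the homology of these subtori.

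So the image of assembly in $K_1(R[\Lambda])$ is generated by classes coming from coordinate sublattices of rank $n-1$. Topologically such classes are pulled back from a manifold of dimension $2n-2$, so $\deg$ vanishes on them. By Theorem 2.3.1, $\deg$ vanishes on every equivariant automorphism of radius $c/(n+1)$ over $\widetilde X$.

Finally, suppose two points of $X$ are at distance less than 2, and fix a lift of the first. Their supports share a vertex, so exactly one lift of the second is at the same distance, and all its other lifts are at distance 2. Hence morphisms of radius at most 1 over $X$ correspond to equivariant ones over $\widetilde X$, compatibly with composition. So $\alpha$ descends to $X$, and $\deg$ is defined on $K_1(X,1/2)$. This proves the theorem. ∎

### 7.2 An equivariant example

This example is essentially folklore. Let $G=\mathbb Z$ and $R=\mathbb Q[\nu]/(\nu^2)$. Consider the unit $1+\nu t$, whose inverse is $1-\nu t$.

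Take the complex with vertex set $\mathbb Z$ whose simplices are the sets of diameter at most $n$, where $n\ge1$. It is contractible and the action is free. So classes in the image of assembly have determinant $at^k$ with $a\in R^\times$, and $1+\nu t$ is not among them. We can place its basis in three ways.

1. At the barycenters of the $n$-simplices, the radius in the simplicial realization is $2/(n+1)$. So $c<2$.
2. For $n=2k-2$, place it at the translates of $v\mapsto\max\{0,1-|v|/k\}$ in the cubical realization. The $\ell^p$ radius is $(2k)^{1/p}/k$, which tends to 0 if $p>1$. So there is no dimension-free threshold for any $p>1$.
3. Over $W=\mathbb Z$ the radius is 1. The cover by intervals of $n+1$ consecutive integers has this complex as its nerve, has multiplicity $n+1$, and allows $L=n/2$. So the linear dependence in 2.3.2 is necessary.

## References

Anderson, D. R.; Munkholm, H. J. *Geometric modules and Quinn homology theory*, K-Theory 7 (1993), 443–475.

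Atiyah, M. F.; Bott, R.; Shapiro, A. *Clifford modules*, Topology 3, suppl. 1 (1964), 3–38.

Bartels, A.
1. *Squeezing and higher algebraic K-theory*, K-Theory 28 (2003), 19–37.
2. *On proofs of the Farrell–Jones conjecture*, arXiv:1210.1044.

Bartels, A.; Farrell, F. T.; Jones, L. E.; Reich, H. *On the isomorphism conjecture in algebraic K-theory*, Topology 43 (2004), 157–213.

Bartels, A.; Lück, W.; Reich, H. *The K-theoretic Farrell–Jones conjecture for hyperbolic groups*, Invent. Math. 172 (2008), 29–70.

Blumberg, A. J.; Gepner, D.; Tabuada, G. *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013), 733–838.

Cárdenas, M.; Pedersen, E. K. *On the Karoubi filtration of a category*, K-Theory 12 (1997), 165–191.

Carlsson, G. *On the algebraic K-theory of infinite product categories*, K-Theory 9 (1995), 305–322.

Cho, C.-H.; Oh, Y.-G. *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006), 773–814.

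Connes, A.; Gromov, M.; Moscovici, H. *Conjecture de Novikov et fibrés presque plats*, C. R. Acad. Sci. Paris 310 (1990), 273–277.

Davis, J. F.; Lück, W. *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998), 201–252.

Drinfeld, V. *Infinite-dimensional vector bundles in algebraic geometry: an introduction*, in The Unity of Mathematics, Birkhäuser, 2006.

Harr, O. *Whitehead torsion and the kernel of assembly*, arXiv:2604.19208.

Kasprowski, D.; Winges, C. *Shortening binary complexes and commutativity of K-theory with infinite products*, Trans. Amer. Math. Soc. Ser. B 7 (2020), 1–23.

Keller, B.; Vossieck, D. *Sous les catégories dérivées*, C. R. Acad. Sci. Paris 305 (1987), 225–228.

Mukherjee, D.; Nikolaus, T. *Dualisable categories in noncommutative geometry*, arXiv:2609.28433.

Pedersen, E. K.; Weibel, C. A. *K-theory homology of spaces*, Lecture Notes in Math. 1370 (1989), 346–361.

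Pedersen, E. K.; Yamasaki, M. *Stability in controlled L-theory*, Geom. Topol. Monogr. 9 (2006), 67–86.

Quinn, F. *Controlled K-theory I: Basic theory*, arXiv:math/0402396.

Reich, H.; Varisco, M. *Algebraic K-theory, assembly maps, controlled algebra, and trace methods*, arXiv:1702.02218.

Schlichting, M. *Negative K-theory of derived categories*, Math. Z. 253 (2006), 97–134.

Wang, J.; Xie, Z.; Yu, G.; Zhu, B. *Filling radius, quantitative K-theory and positive scalar curvature*, arXiv:2311.15347.

Weibel, C. A. *The K-book*, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
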